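\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{intthm}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{notn}[lem]{Notation}
\newtheorem{fact}[lem]{Fact}
\newtheorem*{convention}{Convention}

\newcommand{\HH}{\operatorname{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\xra}{\xrightarrow}
\newcommand{\ul}{\underline}
\newcommand{\ps}{[\![\underline{x}]\!]}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{lem}

\begin{document}

\title{Quasi-Liftings of DG modules via power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

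\begin{abstract}
We give a short proof, under weaker hypotheses, of Nasseh and
Sather-Wagstaff's lifting theorem for DG modules over Koszul complexes.
\end{abstract}

\maketitle

\section*{Introduction}

\begin{convention}
We fix a commutative noetherian ring $R$ and a sequence
$\ul t=t_1,\ldots,t_n$ in $R$, and we write $K=K^R(\ul t)$ for the Koszul complex.
\end{convention}

When $R$ is a complete local ring and $\ul t$ is regular, Auslander, Ding, and
Solberg~\cite{ADS} show that a finitely generated $R/(\ul t)$-module $M$ lifts to $R$
if $\Ext^2(M,M)=0$, and that a lift is unique if $\Ext^1(M,M)=0$.
Yoshino~\cite{Y} proves the existence statement for complexes.
Nasseh and Sather-Wagstaff~\cite[Main Theorem]{NS} allow an arbitrary sequence by
putting $K$ in place of $R/(\ul t)$. In their terminology, a \emph{quasi-lift} of a
DG $K$-module $D$ is a semi-free $R$-complex $F$ with $K\otimes_RF\simeq D$.

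\begin{theorem*}[Nasseh and Sather-Wagstaff]
Suppose that $R$ is $\ul tR$-adically complete and that the homology of the
DG $K$-module $D$ is bounded below and degreewise finite.
\begin{enumerate}[\rm(a)]
\item If $\Ext^2_K(D,D)=0$, then $D$ has a quasi-lift.
\item If $R$ is local and $\Ext^1_K(D,D)=0$, then $D$ has at most one homologically
degreewise finite quasi-lift, up to quasiisomorphism.
\end{enumerate}
\end{theorem*}

Their proof removes one element $t$ of the sequence at a time. It writes the
differential of a resolution as a block matrix and makes one block divisible by higher
and higher powers of $t$. As $t$ may be a zero-divisor, these powers cannot be cancelled
to show that the next obstruction is a cycle, so six auxiliary identities are carried
through the recursion~\cite[Lemma 3.3]{NS}. A second approximation argument passes the
vanishing of Ext to the next stage of the induction, and a third, together with
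minimal resolutions, gives uniqueness.

We avoid the zero-divisors by expanding in indeterminates $\ul x=x_1,\ldots,x_n$
instead of in $\ul t$. On a semi-free resolution $N$ of $D$, the exterior generators of
$K$ satisfy $\partial e_i+e_i\partial=t_i$. We look for a differential $d$ on $N\ps$
with constant term $\partial$ such that
$$de_i+e_id=t_i-x_i.$$
The obstructions are now coefficients of a power series, and they are cycles because $d$
commutes with $d^2$. A linear change of exterior variables then shows that
$(N\ps,d)$, viewed as an $R$-complex, is already a lift of $D$. The whole sequence is
treated at once, with no block matrices, intermediate DG algebras, or minimal
resolutions. The argument also needs fewer hypotheses, and it yields the following
statement, which contains the theorem above.

\begin{intthm}
Let $D$ be any DG $K$-module.
\begin{enumerate}[\rm(a)]
\item\label{mainA}
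If $\Ext^2_K(D,D)=0$, then $D$ has a quasi-lift $F$. If, in addition, $R$ is
$\ul tR$-adically complete and the homology of $D$ is bounded below and degreewise
finite, then $F$ can be chosen bounded below and degreewise finite.
\item\label{mainB}
If $R$ is $\ul tR$-adically complete and $\Ext^1_K(D,D)=0$, then $D$ has at most one
homologically degreewise finite quasi-lift, up to quasiisomorphism.
\end{enumerate}
\end{intthm}

The two parts are Theorems~\ref{existence} and~\ref{uniqueness}. We do not reprove the
auxiliary results of~\cite{NS} on lifting up to isomorphism over more general DG algebras.

Several of the ingredients are borrowed. Removing obstructions order by order is the
classical method of deformation theory, as in~\cite{G}, and it underlies~\cite{ADS,NS,Y}.
Viewing $K$ as a derived quotient by indeterminates is standard; see~\cite{I,Sh}.
The complex in Example~\ref{trivial} is Schenzel's model for \v{C}ech homology~\cite{Sc}.
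The operators $\partial/\partial e_i$ that start our recursion go back to Tate~\cite{T}.
Nasseh, Ono, and Yoshino use such operators in~\cite{NOYj} to unify the results
of~\cite{NY,OY} on weak liftings and on variables of even degree, and in~\cite{NOYc} to
study na\"{\i}ve liftings. The closest alternative proof that we know is
Ishizuka's~\cite{I}, which uses higher algebra and gives existence for finitely generated
modules concentrated in one degree. What we add is the observation that the power series
deformation is itself the lift.

Section~\ref{sec1} collects the standard facts that we use. Section~\ref{sec2} defines
deformations and shows that they are lifts. In Section~\ref{sec3} we construct
deformations and maps into them, and deduce the Main Theorem.

\section{DG Modules over Koszul Complexes}\label{sec1}

This section fixes terminology; nothing in it concerns lifting.

\begin{defn}
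Differentials have degree $-1$. A complex $M$ is \emph{bounded below} if $M_j=0$ for
$j\ll0$, and \emph{degreewise finite} if every $M_j$ is finitely generated. The word
\emph{homologically} means that the condition is imposed on $\HH(M)$ instead.
We write $M\simeq N$ if $M$ and $N$ are joined by a chain of quasiisomorphisms.
\end{defn}

\begin{defn}\label{koszul}
Let $\ul s=s_1,\ldots,s_n$ be a sequence in a commutative ring $S$. The Koszul complex
$K^S(\ul s)$ is the exterior $S$-algebra on elements $e_1,\ldots,e_n$ of degree $1$, made
into a DG algebra by $\partial(e_i)=s_i$. A \emph{DG module} over it is an $S$-complex $M$
that is also a graded module over this exterior algebra, with
$$\partial e_i+e_i\partial=s_i$$
as operators on $M$. In particular, each $s_i$ annihilates $\HH(M)$.

For DG $K$-modules $M$ and $N$, the module $\Hom_K(M,N)_p$ consists of the $R$-linear maps
$f$ of degree $p$ with $fe_i=(-1)^pe_if$ for all $i$. The differential of $\Hom_K(M,N)$,
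like that of $\Hom_R(M,N)$, sends $f$ to $\partial f-(-1)^pf\partial$.
\end{defn}

\begin{fact}\label{resolutions}
Let $A$ be $R$ or $K$. A DG $A$-module $P$ is \emph{semi-free} if its underlying graded
module has a homogeneous basis $\bigsqcup_{r\geq0}E_r$ such that $\partial(E_r)$ lies in
the span of $\bigsqcup_{q<r}E_q$. (When $P$ is bounded below, any homogeneous basis can be
partitioned in this way by degree, so this agrees with the definition in~\cite{NS}.)

Every DG $A$-module $M$ has a semi-free resolution $P\xra\simeq M$. For semi-free $P$, the
functor $\Hom_A(P,-)$ preserves quasiisomorphisms, and a quasiisomorphism between
semi-free DG modules is a homotopy equivalence; see~\cite[Propositions 6.4 and 6.6]{FHT}.
So if $P$ is semi-free and $P\simeq M\simeq N$, then there is a quasiisomorphism $P\to N$, and
$$\Ext^i_A(M,M)\cong\HH_{-i}(\Hom_A(P,N)).$$

If $\HH(M)$ is bounded below and degreewise finite, then $M$ has a semi-free resolution
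that is bounded below and degreewise finite. It is built from $0\to M$ by repeatedly
adjoining finitely many basis elements to kill the lowest nonzero homology module of the
mapping cone.
\end{fact}

\begin{fact}\label{cones}
Let $\ul s=s_1,\ldots,s_n$ be a sequence in a commutative noetherian ring $S$, and let $C$
be an $S$-complex.
\begin{enumerate}[\rm(a)]
\item\label{conesA}
The functor $K^S(\ul s)\otimes_S-$ preserves quasiisomorphisms, and it preserves the
property of being homologically degreewise finite.
\item\label{conesB}
If $s_i$ acts injectively on $C/(s_1,\ldots,s_{i-1})C$ for each $i$, then the natural map
$K^S(\ul s)\otimes_SC\to C/\ul sC$ is a quasiisomorphism.
\item\label{conesC}
If $\ul s$ lies in the Jacobson radical of $S$, the complex $C$ is homologically
degreewise finite, and $K^S(\ul s)\otimes_SC$ is exact, then $C$ is exact.
\end{enumerate}
No boundedness is required. Each statement follows by iteration from the case $n=1$, where
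$K^S(s_1)\otimes_SC$ is the mapping cone of $s_1\colon C\to C$. There one uses the long
exact sequence in homology and, for~\eqref{conesC}, Nakayama's Lemma.
\end{fact}

\begin{fact}\label{complete}
The ring $R\ps=R[\![x_1,\ldots,x_n]\!]$ is noetherian. If $R$ is $\ul tR$-adically complete,
then $\ul t$ lies in the Jacobson radical of $R$, and the natural map
$R\to R\ps/(t_1-x_1,\ldots,t_n-x_n)$ is bijective.
See~\cite[Theorems 3.3, 8.2, and 8.12]{M}.
\end{fact}

\section{Structure of Deformations of DG Modules}\label{sec2}

Here we introduce the complexes that will serve as lifts, starting with some notation for
power series.

\begin{notn}\label{series}
Let $\ul x=x_1,\ldots,x_n$ be indeterminates of degree $0$, and set
$$Q=R\ps\qquad\text{and}\qquad L=K^Q(t_1-x_1,\ldots,t_n-x_n).$$
The exterior generators of both $K$ and $L$ are called $e_1,\ldots,e_n$.

For a graded $R$-module $N$, let $N\ps$ be the graded $Q$-module whose elements of degree
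$j$ are the series $y=\sum_{\alpha\in\mathbb N^n}y_\alpha x^\alpha$ with $y_\alpha\in N_j$.
We write $y(0)$ for the constant term, and we say that $y$ has \emph{order at least $m$}
if $y_\alpha=0$ whenever $|\alpha|=\alpha_1+\cdots+\alpha_n<m$. A series in
$\Hom_R(N,N)\ps$ acts $Q$-linearly on $N\ps$, and composition corresponds to
multiplication of series.
\end{notn}

\begin{defn}\label{deformation}
A \emph{deformation} of a DG $K$-module $N$ is a $Q$-complex $X=(N\ps,d)$ whose
differential is a series $d\in\Hom_R(N,N)_{-1}\ps$ satisfying
\begin{equation}\label{leibniz}
d(0)=\partial^N\qquad\text{and}\qquad de_i+e_id=t_i-x_i\quad\text{for all $i$.}
\end{equation}
Thus $X$ is a DG $L$-module with $X/\ul xX=N$. We also regard $X$ as an $R$-complex via
the inclusion $R\subseteq Q$.
\end{defn}

\begin{ex}\label{trivial}
Let $G$ be an $R$-complex, and let $\partial^G$ act on $G\ps$ coefficientwise. Since $K$ is
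free of finite rank over $R$, the DG $L$-module $L\otimes_QG\ps$ has underlying graded
module $(K\otimes_RG)\ps$. It is a deformation of $K\otimes_RG$.
\end{ex}

The next lemma is the reason for the definition.

\begin{lem}\label{key}
If $X$ is a deformation of a DG $K$-module $N$, then
$$\varepsilon\colon K\otimes_RX\to N,\qquad b\otimes y\mapsto b\,y(0),$$
is a quasiisomorphism of DG $K$-modules.
\end{lem}

\begin{proof}
Since $y\mapsto y(0)$ is a chain map, $\varepsilon$ is a morphism of DG $K$-modules.
The DG algebra $K\otimes_RL$ acts on $K\otimes_RX$, and it is the exterior $Q$-algebra on
the $2n$ elements $e_i\otimes1$ and $1\otimes e_i$. Replace each $e_i\otimes 1$ by
$$u_i=e_i\otimes1-1\otimes e_i,\qquad\text{so that}\qquad
\partial(u_i)=t_i-(t_i-x_i)=x_i.$$
This change of basis gives an isomorphism $K^Q(\ul x)\otimes_QL\cong K\otimes_RL$ of
DG $L$-algebras, where the exterior generators of $K^Q(\ul x)$ are the $u_i$.
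Applying $-\otimes_LX$, we obtain an isomorphism of complexes
$$\theta\colon K^Q(\ul x)\otimes_QX\xra{\cong}K\otimes_RX,\qquad
u\otimes y\mapsto u\cdot(1\otimes y).$$
For homogeneous $b\in K$ and $y\in X$ we have
$$\varepsilon(u_i\cdot(b\otimes y))=e_ib\,y(0)-(-1)^{|b|}be_i\,y(0)=0.$$
Hence $\varepsilon\theta$ kills all multiples of the $u_i$ and sends $1\otimes y$ to $y(0)$.
In other words, it is the natural map $K^Q(\ul x)\otimes_QX\to X/\ul xX=N$. This is a
quasiisomorphism by Fact~\ref{cones}\eqref{conesB}, because $x_i$ acts injectively on
$N[\![x_i,\ldots,x_n]\!]$.
\end{proof}

Completeness is what makes the homology of a deformation finite over $R$.

\begin{lem}\label{finite}
Suppose that $R$ is $\ul tR$-adically complete. A deformation $X$ that is homologically
degreewise finite over $Q$ is homologically degreewise finite over $R$.
\end{lem}

\begin{proof}
By~\eqref{leibniz}, each $t_i-x_i$ annihilates $\HH_j(X)$. So $\HH_j(X)$ is finitely generated
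over $Q/(t_1-x_1,\ldots,t_n-x_n)$, which is $R$ by Fact~\ref{complete}.
\end{proof}

\section{Existence and Uniqueness of Quasi-liftings}\label{sec3}

In view of Lemma~\ref{key}, to lift a DG module it is enough to deform it.

\begin{lem}\label{deform}
A semi-free DG $K$-module $N$ with $\Ext^2_K(N,N)=0$ has a deformation.
\end{lem}

\begin{proof}
Write $\partial=\partial^N$. For each $m\geq1$ we construct a series
$d^{(m)}\in\Hom_R(N,N)_{-1}\ps$ that satisfies~\eqref{leibniz} and whose square has order at
least $m$.

As a graded module, $N$ is $K\otimes_RV$ for a graded free $R$-module $V$. Let $\iota_i$ act
on the first factor by $\partial/\partial e_i$, the $R$-linear derivation of degree $-1$ that
sends $e_j$ to $\delta_{ij}$. Then $\iota_ie_j+e_j\iota_i=\delta_{ij}$, so we can take
$$d^{(1)}=\partial-\sum_{i=1}^n\iota_ix_i.$$

Suppose that $d=d^{(m)}$ has been constructed, and write
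$d^2=\sum_{|\alpha|\geq m}c_\alpha x^\alpha$. By~\eqref{leibniz},
$$d^2e_i-e_id^2=d(de_i+e_id)-(de_i+e_id)d=0,$$
so every $c_\alpha$ lies in $\Hom_K(N,N)_{-2}$. For $|\alpha|=m$, comparing the coefficients
of $x^\alpha$ in $d\cdot d^2=d^2\cdot d$ gives $\partial c_\alpha=c_\alpha\partial$; that is,
$c_\alpha$ is a cycle. Since $\Ext^2_K(N,N)=0$, there is an element
$h_\alpha\in\Hom_K(N,N)_{-1}$ with $c_\alpha=\partial h_\alpha+h_\alpha\partial$. Set
$$h=\sum_{|\alpha|=m}h_\alpha x^\alpha\qquad\text{and}\qquad d^{(m+1)}=d-h.$$
Then $d^{(m+1)}$ satisfies~\eqref{leibniz}, because $h(0)=0$ and $he_i+e_ih=0$. Its square
$$d^2-(dh+hd)+h^2$$
has order at least $m+1$: the terms of $d^2$ and $dh+hd$ with $|\alpha|=m$ cancel, and $h^2$
has order at least $2m$.

The series $d^{(m)}$ and $d^{(m+1)}$ differ only in terms with $|\alpha|=m$, so each
coefficient is eventually constant. The limit satisfies~\eqref{leibniz} and has square zero.
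\end{proof}

We can now prove Main Theorem~\eqref{mainA}.

\begin{thm}\label{existence}
Every DG $K$-module $D$ with $\Ext^2_K(D,D)=0$ has a quasi-lift $F$. If $R$ is
$\ul tR$-adically complete and $\HH(D)$ is bounded below and degreewise finite, then $F$ can
be chosen bounded below and degreewise finite.
\end{thm}

\begin{proof}
Choose a semi-free resolution $N\xra\simeq D$ over $K$, a deformation $X$ of $N$ as in
Lemma~\ref{deform}, and a semi-free resolution $F\xra\simeq X$ over $R$. By
Fact~\ref{cones}\eqref{conesA} and Lemma~\ref{key}, we have quasiisomorphisms of
DG $K$-modules
$$K\otimes_RF\xra{\simeq}K\otimes_RX\xra{\simeq}N\xra{\simeq}D.$$

Under the additional hypotheses, choose $N$ bounded below and degreewise finite, using
Fact~\ref{resolutions}. Then $X$ is bounded below and degreewise finite over the noetherian
ring $Q$. By Lemma~\ref{finite}, its homology is degreewise finite over $R$, so
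Fact~\ref{resolutions} provides a resolution $F$ of the required kind.
\end{proof}

For uniqueness, we apply the same recursion to chain maps.

\begin{lem}\label{maps}
Let $X=(N\ps,d)$ be a deformation of a DG $K$-module $N$, and let $F$ be an $R$-complex with
$\HH_{-1}(\Hom_R(F,N))=0$. Then every chain map $g\colon F\to N$ is the constant term of a
chain map $f\colon F\to X$.
\end{lem}

\begin{proof}
An $R$-linear map $F\to X$ of degree $p$ is the same as a series in $\Hom_R(F,N)_p\ps$.
For each $m\geq1$ we construct a map $f^{(m)}$ of degree $0$ with constant term $g$ such that
$df^{(m)}-f^{(m)}\partial^F$ has order at least $m$. Take $f^{(1)}=g$.

Given $f^{(m)}$, write
$w=df^{(m)}-f^{(m)}\partial^F=\sum_{|\alpha|\geq m}w_\alpha x^\alpha$.
For $|\alpha|=m$, the coefficient of $x^\alpha$ in the identity $dw+w\partial^F=0$ shows that
$w_\alpha$ is a cycle in $\Hom_R(F,N)_{-1}$. So
$w_\alpha=\partial^Nh_\alpha-h_\alpha\partial^F$ for some $h_\alpha\in\Hom_R(F,N)_0$, and we
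take $f^{(m+1)}=f^{(m)}-\sum_{|\alpha|=m}h_\alpha x^\alpha$. The coefficientwise limit of the
$f^{(m)}$ is the desired chain map.
\end{proof}

This leads to Main Theorem~\eqref{mainB}.

\begin{thm}\label{uniqueness}
Suppose that $R$ is $\ul tR$-adically complete, and let $D$ be a DG $K$-module with
$\Ext^1_K(D,D)=0$. If $F$ and $G$ are homologically degreewise finite quasi-lifts of $D$,
then $F\simeq G$ over $R$.
\end{thm}

\begin{proof}
Set $N=K\otimes_RG$, and let $X=L\otimes_QG\ps$ be its deformation from
Example~\ref{trivial}. Each module $\HH_j(G\ps)=\HH_j(G)\ps$ is finitely generated over $Q$.
By Fact~\ref{cones}\eqref{conesA} and Lemma~\ref{finite}, the complex $X$ is homologically
degreewise finite over $R$.

The DG $K$-module $K\otimes_RF$ is semi-free, and $K\otimes_RF\simeq D\simeq N$. So
Fact~\ref{resolutions} gives a quasiisomorphism $\varphi\colon K\otimes_RF\to N$, and
$$\HH_{-1}(\Hom_R(F,N))\cong\HH_{-1}(\Hom_K(K\otimes_RF,N))\cong\Ext^1_K(D,D)=0.$$
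By Lemma~\ref{maps}, there is a chain map $f\colon F\to X$ with constant term
$v\mapsto\varphi(1\otimes v)$. This means that $\varepsilon\circ(K\otimes_Rf)=\varphi$, so
$K\otimes_Rf$ is a quasiisomorphism by Lemma~\ref{key}. As $\ul t$ lies in the Jacobson
radical of $R$, Fact~\ref{cones}\eqref{conesC} shows that the mapping cone of $f$ is exact.
Thus $F\simeq X$. The same argument with $G$ in place of $F$ gives $G\simeq X$.
\end{proof}

Although quasi-lifts exist without completeness, the other two assertions of the Main
Theorem can fail without it.

\begin{ex}
Let $R=\bbz$ and $K=K^{\bbz}(6)$. The zero complex and a free resolution of $\bbz/5$ are
homologically degreewise finite quasi-lifts of $0$, and they are not quasiisomorphic.

Next, $D=\bbz/2$ is a direct summand of $\bbz/6\simeq K$, so $\Ext^2_K(D,D)$ is a summand of
$\Ext^2_K(K,D)=0$. Suppose that $D$ has a homologically degreewise finite quasi-lift $F$.
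The long exact sequence for $K\otimes_RF$ reads
$$0\to\HH_0(F)\xra{6}\HH_0(F)\to\bbz/2\to\HH_{-1}(F)\xra{6}\HH_{-1}(F)\to0.$$
A surjective endomorphism of a finitely generated abelian group is injective, so
$\HH_0(F)/6\HH_0(F)\cong\bbz/2$. But $\HH_0(F)$ is finitely generated and has no $6$-torsion,
so this quotient is free over $\bbz/6$, a contradiction.
\end{ex}

\end{document}
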